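\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\SL}{\mathsf{SL}}
\newcommand{\BG}{\mathsf{SL}_{\mathbf X}[\mathsf{BG}]}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\SAT}{\mathsf{SAT}}
\newcommand{\Th}{\mathrm{Th}_2(\mathbb N)}
\newcommand{\NN}{\mathbb N}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathbf X}
\newcommand{\Ag}{\mathrm{Ag}}
\newcommand{\AP}{\mathrm{AP}}
\newcommand{\Ac}{\mathrm{Ac}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\Fork}{\mathsf{Fork}}
\newcommand{\Indep}{\mathsf{Indep}}
\newcommand{\Leib}{\mathsf{Leib}}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\Add}{\mathsf{Add}}
\newcommand{\Mult}{\mathsf{Mult}}
\newcommand{\Nat}{\mathsf{Nat}}
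\newcommand{\True}{\mathsf{True}}

\title{Strategy Logic and Second-Order Arithmetic:\\
A Short Proof via Leibniz's Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pshenitsyn proved that satisfiability for Strategy Logic, and for its
next-time Boolean-goal fragment, is computably isomorphic to true
second-order arithmetic. We give a simpler proof. Three one-line axioms,
with three agents and two propositions, force strategies to represent all
binary relations on a set. Second-order logic then translates into Strategy
Logic atom by atom, and no arithmetic has to be built into the game.
\end{abstract}

\section{Introduction}

Strategy Logic was introduced for two-player turn-based games by Chatterjee,
Henzinger and Piterman~\cite{CHP}. We consider the version $\SL$ for
concurrent games, due to Mogavero, Murano and Vardi~\cite{MMV}. Its
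satisfiability problem is undecidable and was claimed to be
$\Sigma^1_1$-hard~\cite{MMPV}. Catta, Galimullin and Murano~\cite{CGM} found
a gap in that argument, which left $\Pi^0_1$-hardness as the known lower
bound. Pshenitsyn then determined the exact complexity.

Write $\BG$ for the next-time Boolean-goal fragment, $\SAT(\mathcal L)$ for
the set of satisfiable sentences of a logic $\mathcal L$, and $\Th$ for the
set of true sentences of second-order arithmetic.

\begin{theorem}[Pshenitsyn~\cite{P}]\label{thm:main}
Both $\SAT(\SL)$ and $\SAT(\BG)$ are computably isomorphic to $\Th$.
\end{theorem}

The proof in~\cite{P} is, to my knowledge, the only one so far. It uses five
agents and five propositions. Six conditions on two auxiliary agents make
strategies represent sets of states. Successor, addition and multiplication
are written into the labels of the game and read with the help of a
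distinguished strategy. Three congruence axioms make these relations well
defined, and thirteen more axioms make them standard.

\paragraph{What is new.}
We give a simpler proof of Theorem~\ref{thm:main}, based on two changes.
\begin{enumerate}
\item The state after the first move stores a \emph{pair} of individuals, and
a strategy represents an arbitrary \emph{binary relation}. Arithmetic can
then be defined inside the logic. The arithmetic labels, their congruence
axioms and the distinguished strategy disappear, and addition and
multiplication need no axioms.
\item Equality is read off after \emph{one} move, and Leibniz's law is imposed
as an \emph{axiom}. As a result we never have to say which agent controls
which proposition, and one auxiliary agent with one independence condition
suffices.
\end{enumerate}
All reasoning about arbitrary models in the lower bound is in
Lemma~\ref{lem:key}, and it uses a single family of strategies. The proof also
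gives slightly more: an embedding of second-order logic
(Theorem~\ref{thm:embed}), and hardness with three agents and two propositions.

From~\cite{P} we keep the ideas of coding individuals by first moves and
membership by second moves, and of relating equality to indiscernibility.
Step~1 of Lemma~\ref{lem:key} is a shortened form of \cite[Lemma~3.7]{P}. The
routine upper bound and the use of padding also follow~\cite{P}. The
second-order definition of the natural numbers goes back to
Dedekind~\cite{D}. All of this is proved below. The only result we quote is
Myhill's theorem~\cite{M}: two subsets of $\NN$ that reduce to each other by
injective computable functions are computably isomorphic.

\section{Definitions}

``Countable'' includes finite. Fix finite nonempty sets $\Ag$ of agents and
$\AP$ of propositions. A \emph{game} (concurrent game structure) $\G$ consists
of nonempty countable sets $\Ac$ of actions and $\St$ of states, an initial
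state $s_0$, a transition function $\tr:\St\times\Ac^{\Ag}\to\St$, and a
labelling $\ap:\St\to2^{\AP}$.

A \emph{track from $s$} is a finite sequence of states that starts at $s$ and
follows transitions. A \emph{strategy at $s$} maps tracks from $s$ to actions.
An \emph{assignment} $\chi$ at $s$ gives a strategy at $s$ to each agent and
each variable. It determines a \emph{play} $\pi$ and translated pairs
$(\chi,s)^i=(\chi_i,\pi_i)$, where $\pi_0=s$ and
\[
\pi_{i+1}=\tr\bigl(\pi_i,(\chi(a)(\pi_0\dots\pi_i))_{a\in\Ag}\bigr),
\qquad
\chi_i(\ell)(\rho)=\chi(\ell)(\pi_0\dots\pi_{i-1}\rho).
\]
Here $\ell$ is an agent or a variable and $\rho$ is a track from $\pi_i$.
(In~\cite{MMPV,P}, strategies may be defined on further tracks and assignments
may be partial. The values so added or omitted are never consulted.)

Formulas of $\SL$ are built from propositions by Boolean connectives, temporal
operators $\X,\mathbf U,\mathbf R$, bindings $(a,x)$, and strategy quantifiers.
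We write the quantifiers as $\exists x$ and $\forall x$ instead of
$\langle\!\langle x\rangle\!\rangle$ and $[\![x]\!]$. In a game $\G$,
\begin{align*}
(\chi,s)\models p&\iff p\in\ap(s),\\
(\chi,s)\models\exists x\,\psi&\iff(\chi[x\mapsto f],s)\models\psi
 \text{ for some strategy $f$ at $s$},\\
(\chi,s)\models(a,x)\psi&\iff(\chi[a\mapsto\chi(x)],s)\models\psi,\\
(\chi,s)\models\X\psi&\iff(\chi,s)^1\models\psi,\\
(\chi,s)\models\psi\,\mathbf U\,\psi'&\iff\text{for some $i$, }
 (\chi,s)^i\models\psi'\text{ and }(\chi,s)^j\models\psi\text{ for all }j<i.
\end{align*}
The operators $\forall$ and $\mathbf R$ are the duals of $\exists$ and
$\mathbf U$. A temporal operator makes all agents free, a binding $(a,x)$
replaces a free $a$ by a free $x$, and quantifiers bind variables. A
\emph{sentence} has no free agents or variables, so its truth does not depend
on $\chi$. The game $\G$ is a \emph{model} of a sentence if the sentence holds
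at $s_0$.

The fragment $\BG$ is given by
\[
\psi::=p\mid\neg\psi\mid\psi\wedge\psi\mid\psi\vee\psi\mid\X\psi\mid\wp B.
\]
Here $B$ is a Boolean combination of \emph{goals} $\flat\psi$, where $\flat$ is
a string of bindings in which each agent occurs exactly once, and $\wp$ is a
string of quantifiers, exactly one for each free variable of $B$.

\section{Second-order logic inside Strategy Logic}\label{sec:embed}

Let $\SO$ be pure second-order logic with individual variables and binary
relation variables. Its only atoms are $x=y$ and $R(x,y)$. It is evaluated in
a nonempty set $D$, with relation variables ranging over all subsets of
$D\times D$.

Take $\Ag=\{a,b,c\}$ and $\AP=\{p,q\}$, and write $[x,y,z]$ for
$(a,x)(b,y)(c,z)$. Regard the variables of $\SO$, of both sorts, as distinct
strategy variables. The translation $\varphi\mapsto\varphi^*$ changes only the
atoms:
\[
(x=y)^*:=[x,y,y]\,\X p,\qquad\qquad R(x,y)^*:=[x,y,R]\,\X\X p.
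\]
Let $\Gamma:=\Fork\wedge\Indep\wedge\Leib^*$, where
\begin{align*}
\Fork&:=\forall x,y,z\ [x,y,z]\,\X\bigl(\exists u\,[u,u,u]\,\X(p\wedge q)
 \ \wedge\ \exists v\,[v,v,v]\,\X(\neg p\wedge\neg q)\bigr),\\
\Indep&:=\forall x,y,z,z'\ \bigl([x,y,z]\,\X\X q\leftrightarrow
 [x,y,z']\,\X\X q\bigr),\\
\Leib&:=\forall x,y,x',y'\ \bigl((x=x'\wedge y=y')\leftrightarrow
 \forall R\,(R(x,y)\leftrightarrow R(x',y'))\bigr).
\end{align*}
The $\SO$ sentence $\Leib$ is Leibniz's law for pairs. It is true in every
nonempty set, but its translation is a real constraint on games.

\begin{theorem}\label{thm:embed}
An $\SO$ sentence $\varphi$ is true in some nonempty countable set if and only
if $\Gamma\wedge\varphi^*$ is satisfiable.
\end{theorem}

Given a game $\G$, let $\Sigma$ be its set of strategies at $s_0$. For
$f,g,h\in\Sigma$, the \emph{play of $(f,g,h)$} is the play from $s_0$ in which
$a,b,c$ follow $f,g,h$. Write $f\approx g$ if the play of $(f,g,g)$ satisfies
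$\X p$, and $\Rel(f,g,h)$ if the play of $(f,g,h)$ satisfies $\X\X p$. These
are the meanings of the two translated atoms.

Say that $\G$ \emph{represents} a set $D$ if there are maps $f\mapsto\bar f$
from $\Sigma$ \emph{onto} $D$ and $h\mapsto\hat h$ from $\Sigma$ \emph{onto}
$\mathcal P(D\times D)$ such that
\begin{equation}\label{eq:atoms}
f\approx g\iff\bar f=\bar g,\qquad\qquad
\Rel(f,g,h)\iff(\bar f,\bar g)\in\hat h.
\end{equation}
In that case, for every $\SO$ sentence $\varphi$,
\begin{equation}\label{eq:transfer}
\G\models\varphi^*\iff D\models\varphi.
\end{equation}
This follows by induction on formulas, reading a strategy $f$ as $\bar f$ when
it is assigned to an individual variable and as $\hat f$ when it is assigned
to a relation variable. Atoms agree by~\eqref{eq:atoms}, and quantifiers agree
because both maps are onto. So Theorem~\ref{thm:embed} follows from the next
two lemmas.

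\begin{lemma}\label{lem:model}
Every nonempty countable set $D$ is represented by a model of $\Gamma$.
\end{lemma}

\begin{proof}
An action is an element of $D$ together with a bit. The states are $s_0$, the
pairs $(d,e)\in D\times D$, and four sinks labelled by the four subsets of
$\{p,q\}$. The pairs $(d,d)$ are labelled $\{p\}$. The other pairs and $s_0$
are labelled $\varnothing$. From $s_0$ the game moves to the pair of elements
chosen by $a$ and $b$. From a pair it moves to the sink in which $p$ holds iff
$c$'s bit is $1$, and $q$ holds iff $a$'s bit is $1$.

Let $\bar f$ be the element chosen by $f$ at $s_0$, and let $\hat h$ be the set
of pairs $s$ such that $h(s_0s)$ has bit $1$. Both maps are onto and
satisfy~\eqref{eq:atoms}. So the game represents $D$, and it satisfies
$\Leib^*$ by~\eqref{eq:transfer}. It satisfies $\Fork$ because at a pair all
agents can play bit $1$, or all can play bit $0$. It satisfies $\Indep$
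because $\X\X q$ depends only on the strategies of $a$ and $b$.
\end{proof}

For the converse, note that a strategy sees past states but not past actions.
So the main point is to show that the state after the first move determines
the pair of individuals played.

\begin{lemma}\label{lem:key}
Every model of $\Gamma$ represents a nonempty countable set.
\end{lemma}

\begin{proof}
The axiom $\Leib^*$ says that, for all $f,g,f',g'\in\Sigma$,
\begin{equation}\label{eq:leib}
f\approx f'\text{ and }g\approx g'\iff
\{h:\Rel(f,g,h)\}=\{h:\Rel(f',g',h)\}.
\end{equation}
Taking $g=f$ and $g'=f'$ shows that $\approx$ is an equivalence relation. Let
$D$ be the set of its classes, let $\bar f$ be the class of $f$, and put
$\hat h=\{(\bar f,\bar g):\Rel(f,g,h)\}$. Then~\eqref{eq:atoms} holds, by the
forward implication of~\eqref{eq:leib}.

Whether $f\approx g$ depends only on the first actions $f(s_0)$ and $g(s_0)$.
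Since $\approx$ is reflexive, all strategies with first action $\alpha$ lie in
one class, which we call $\bar\alpha$. So $D=\{\bar\alpha:\alpha\in\Ac\}$ is
nonempty and countable. It remains to show that $h\mapsto\hat h$ is onto.

Let $T$ be the set of all states $\tr(s_0,\alpha,\beta,\gamma)$. By $\Fork$,
for each $s\in T$ there are actions $1_s$ and $0_s$ such that both $p$ and $q$
hold at $\tr(s,1_s,1_s,1_s)$ and neither holds at $\tr(s,0_s,0_s,0_s)$. For an
action $\alpha$ and a set $V\subseteq T$, define $\alpha^V\in\Sigma$ by
\[
\alpha^V(s_0s)=1_s\quad(s\in V),\qquad\qquad
\alpha^V(s_0s)=0_s\quad(s\in T\setminus V),
\]
and let it play $\alpha$ on every other track. In particular its first action
is $\alpha$. By construction, for each $r\in\{p,q\}$,
\begin{equation}\label{eq:test}
\text{the play of $(\alpha^V,\beta^V,\gamma^V)$ satisfies $\X\X r$}
\iff\tr(s_0,\alpha,\beta,\gamma)\in V.
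\end{equation}

\emph{Step 1: the state $\tr(s_0,\alpha,\beta,\gamma)$ does not depend on
$\gamma$.} Take $V=\{\tr(s_0,\alpha,\beta,\gamma)\}$. By~\eqref{eq:test}, the
play of $(\alpha^V,\beta^V,\gamma^V)$ satisfies $\X\X q$. By $\Indep$, so does
the play of $(\alpha^V,\beta^V,\delta^V)$ for every action $\delta$.
By~\eqref{eq:test} again, $\tr(s_0,\alpha,\beta,\delta)\in V$. We may therefore
denote this state by $\langle\alpha,\beta\rangle$.

\smallskip
\emph{Step 2: the state $\langle\alpha,\beta\rangle$ determines
$(\bar\alpha,\bar\beta)$.} Suppose
$\langle\alpha_1,\beta_1\rangle=\langle\alpha_2,\beta_2\rangle=s$, and let
$h\in\Sigma$. The plays of $(\alpha_1^\varnothing,\beta_1^\varnothing,h)$ and
$(\alpha_2^\varnothing,\beta_2^\varnothing,h)$ both move first to $s$, and in
both the next actions are $(0_s,0_s,h(s_0s))$. So they agree on $\X\X p$. As
$h$ was arbitrary, \eqref{eq:leib} gives $\bar\alpha_1=\bar\alpha_2$ and
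$\bar\beta_1=\bar\beta_2$.

\smallskip
\emph{Step 3: every $W\subseteq D\times D$ has the form $\hat h$.} Put
$V=\{\langle\alpha,\beta\rangle:(\bar\alpha,\bar\beta)\in W\}$ and
$h=\gamma^V$, where $\gamma$ is any action. By \eqref{eq:atoms},
\eqref{eq:test} and Step~2, in that order,
\[
(\bar\alpha,\bar\beta)\in\hat h\iff\Rel(\alpha^V,\beta^V,\gamma^V)
\iff\langle\alpha,\beta\rangle\in V\iff(\bar\alpha,\bar\beta)\in W.\qedhere
\]
\end{proof}

This proves Theorem~\ref{thm:embed}. The same proof works over any larger
signature: bind each extra agent to the same variable as $a$, read
$\tr(s,\alpha,\beta,\gamma)$ with the extra agents playing $\alpha$, and ignore
extra propositions. Accordingly, in Theorem~\ref{thm:main} the signature may be
part of the input, or it may be any fixed one with at least three agents and
two propositions.

\section{Proof of Theorem~\ref{thm:main}}

\paragraph{Lower bound.}
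As in~\cite{P}, arithmetic is written with $0$, $=$, $\in$, and relation symbols
for successor, addition and multiplication. We recall how to express it in
$\SO$. Reserve an individual variable $o$ and a relation variable $S$. Renaming
bound variables where necessary, put
\begin{align*}
\Add(x,y,z):=\forall R\,\bigl[&R(o,x)\wedge\forall u,v,u',v'\,
 \bigl(R(u,v)\wedge S(u,u')\wedge S(v,v')\to R(u',v')\bigr)\\
 &\to R(y,z)\bigr],\\
\Mult(x,y,z):=\forall R\,\bigl[&R(o,o)\wedge\forall u,v,u',v'\,
 \bigl(R(u,v)\wedge S(u,u')\wedge\Add(v,x,v')\to R(u',v')\bigr)\\
 &\to R(y,z)\bigr].
\end{align*}
Each formula says that $(y,z)$ lies in the least relation satisfying the
premise. Let $\Nat$ be the conjunction of $\forall x\,\Add(o,x,x)$ and the
first-order statement that $S$ is the graph of a total injective function
$\sigma$ whose range omits $o$.

For such a $\sigma$, the map $n\mapsto\sigma^n(o)$ is injective, and
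$\Add(x,y,z)$ holds iff $(y,z)=(\sigma^n(o),\sigma^n(x))$ for some $n\in\NN$.
Hence $\forall x\,\Add(o,x,x)$ says that this map is also onto. So $\Nat$ holds
exactly when $(D,o,S)$ is isomorphic to $\NN$ with zero and successor. In
$\NN$ the two least relations are $\{(n,x+n):n\in\NN\}$ and
$\{(n,xn):n\in\NN\}$, so $\Add$ and $\Mult$ define addition and multiplication.

Given a sentence $\theta$ of second-order arithmetic, form $\theta'$ by writing
$o,S,\Add,\Mult$ for the arithmetic symbols, treating set variables as relation
variables, and writing $Y(t,t)$ for $t\in Y$. Every set is the diagonal of a
relation, so set quantifiers keep their meaning. Therefore $\theta$ is true iff
$\varphi_\theta:=\exists o\,\exists S\,(\Nat\wedge\theta')$ is true in some
nonempty countable set. By Theorem~\ref{thm:embed},
\[
\theta\in\Th\iff
\Fork\wedge\Indep\wedge(\Leib\wedge\varphi_\theta)^*\text{ is satisfiable}.
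\]
The first two conjuncts belong to $\BG$. The third is built from next-time
goals by connectives and by quantifiers that all range over the nonempty set
$\Sigma$. Put it in prenex form, treating the goals as atoms, and delete
vacuous quantifiers. The result is an equivalent sentence of $\BG$. Thus $\Th$
many-one reduces to $\SAT(\BG)$.

\paragraph{Upper bound.}
We may assume that states and actions are natural numbers. Code agents,
variables and finite sequences by numbers. Then a game, a strategy (its graph)
and an assignment (the set of triples $(\ell,\rho,\chi(\ell)(\rho))$) are each
coded by a subset of $\NN$. Being the code of a game, of a strategy at $s$, or
of an assignment at $s$ is an arithmetical condition on the codes. So are
\[
p\in\ap(s),\qquad\chi'=\chi[x\mapsto f],\qquad\chi'=\chi[a\mapsto\chi(x)],
\qquad(\chi',s')=(\chi,s)^i.
\]
For the last one, quantify over the finite sequence $\pi_0\dots\pi_i$ and state
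the defining equations of Section~2.

Each semantic clause of $\SL$ uses only these conditions, the truth of
immediate subformulas, connectives, and quantifiers over numbers and sets. By
recursion on $\psi$ we can therefore compute a formula $\True_\psi(\G,\chi,s)$
of second-order arithmetic saying that $(\chi,s)\models\psi$ in $\G$. For
example, $\True_{\X\psi}(\G,\chi,s)$ is
$\exists\chi'\,\exists s'\,((\chi',s')=(\chi,s)^1\wedge\True_\psi(\G,\chi',s'))$.
A sentence $\psi$ is satisfiable iff there are a game $\G$, with initial state
$s$, and an assignment $\chi$ at $s$ such that $\True_\psi(\G,\chi,s)$. This is
a sentence of second-order arithmetic, computable from $\psi$ and its signature.

\paragraph{Isomorphism.}
Identify sentences with their G\"odel numbers. Since membership in $\BG$ is
decidable, we now have many-one reductions
\[
\Th\ \le_m\ \SAT(\BG)\ \le_m\ \SAT(\SL)\ \le_m\ \Th,
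\]
where a number that is not a sentence of the source language is sent to a fixed
false or unsatisfiable sentence. So each of the three sets reduces to each of
the others by a computable map $F$ whose values are sentences of the target
language. Replace $F(n)$ by $(F(n)\wedge F(n))$ preceded by $2n$ negations. This
is an equivalent sentence of the same language, and it determines $n$. The
reductions are now injective, and Myhill's theorem gives the computable
isomorphisms.\qed

\end{document}
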